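# Extreme intensities in space and frequency inside an open wave-chaotic cavity of any Dyson class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the statistics of the largest intensities inside a chaotic cavity with $M$ open channels, in the Heidelberg model, for $\beta=1,2,4$ and arbitrary couplings. At a fixed frequency we prove the tail $\mathcal P(I)\sim I^{-\beta M/2-2}$, conjectured for $\beta=1,4$ by Fyodorov and Safonova, and compute its prefactor. We then maximize the intensity over $L$ points, possibly filling the cavity, and over a continuous frequency band containing $T\gg1$ levels. Without losses the maximum grows as $T^{2/(\beta M)}$ and obeys an explicit Fréchet law. Uniform absorption $\varepsilon$ enters through $T_*=T\varepsilon^{\beta M/2}$. For finite $T_*$ we obtain a family of non-classical extreme value laws. For $T_*\to\infty$ the maximum is asymptotic to $\ln(LT_*)/(2\beta\varepsilon)$, whatever the couplings.

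## I. Introduction

How strong can the field become inside an irregular cavity fed through a few antennas? Fyodorov and Safonova [1] studied this question in the Heidelberg random matrix model [2], reviewed recently in [3]. For broken time-reversal invariance ($\beta=2$) and one fixed frequency, they derived by supersymmetry the intensity density, with tail $I^{-M-2}$, and the law of the maximum over $L$ points. They left $\beta=1,4$ open and conjectured the tail exponent, following the argument of Fyodorov and Sommers [4] that such tails come from narrow resonances. The case of one perfectly coupled channel is covered by the local density of states found in [5]. For $\beta=1$, Brouwer [6] described the field as Gaussian with a fluctuating phase rigidity.

In applications such as electromagnetic compatibility, the worst case involves the frequency as well as the position. Maxima in reverberation chambers have been fitted to generalized extreme value laws [7]. On the theoretical side, the closest work concerns the smallest resonance width in a band, which sets the lasing threshold. It was treated at weak coupling, or by taking the widths as independent, in [8,9]. The largest widths were studied in [10]. To our knowledge, the maximum of the internal intensity over a band has not been found for any $\beta$.

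We find it here for all three classes, and prove the tail conjecture by the same method. Typical resonances may overlap, so perturbation theory in the coupling is unavailable. The main step is a pathwise inequality which, combined with level repulsion, shows that a large intensity comes from a single, almost decoupled level.

## II. Formulation of the problem and the main results

Let $H$ be an $N\times N$ GOE, GUE or GSE matrix over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, with $\langle|H_{ij}|^2\rangle=1/N$ for $i\ne j$. The columns of $W$ are $\sqrt{\gamma_c}\,\mathbf e_c$, $c=1,\dots,M$, with $M$ and $\gamma=\mathrm{diag}(\gamma_c)>0$ fixed. For a fixed incoming vector $a$ of unit flux, $|a|=1$, the field and the intensity are

$$u(E)=(E+i\eta-H+iWW^\dagger)^{-1}Wa,\qquad I_{\mathbf r}(E)=|u_{\mathbf r}(E)|^2 .\tag{1}$$

The absorption parameter is $\varepsilon=N\eta$. As in [1], the observation points are away from the antennas: they are any $L$ of the other $n=N-M$ basis vectors.

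For $\beta=4$, quaternions are $2\times2$ complex blocks, $a\in\mathbb C^{2M}$, and $I_{\mathbf r}$ includes both spin components. In that case $|\det|$ means the square root of the modulus of the complex determinant. A standard Gaussian $\zeta\in\mathbb F$ has $\langle|\zeta|^2\rangle=1$. Put

$$p=\beta M,\qquad \nu=\sqrt{1-E^2/4},\qquad g_c=\frac{\gamma_c+\gamma_c^{-1}}{2\nu}.$$

The level density is $N\nu/\pi$, and perfect coupling means that all $g_c=1$. The results involve three quantities.

*The abundance of narrow resonances* is

$$\kappa(E)=\frac{(\beta\nu)^{p/2}\,\Gamma(1+\frac\beta2)}{\Gamma(1+\frac{p+\beta}2)}\prod_{c=1}^M(g_c+1)^{\beta/2}\,\big\langle|\det(1+\bar SS_0)|^\beta\big\rangle .\tag{2}$$

Here $\bar S=\mathrm{diag}\sqrt{(g_c-1)/(g_c+1)}$, and $S_0$ belongs to the $M\times M$ circular ensemble of class $\beta$. The average equals one at perfect coupling.

*The matching factor* is $\theta=|e^\dagger Ua|^2$, where $e$ is uniform on the unit sphere of $\mathbb F^M$ and

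$$U=(1+Y^2)^{1/2}(Y+i)^{-1},\qquad Y=\gamma^{-1/2}\big(\tfrac E2-\nu X\big)\gamma^{-1/2}.\tag{3}$$

The $M\times M$ matrix $X$ is Hermitian over $\mathbb F$ and independent of $e$, with density proportional to $\det(1+Y^2)^{\beta/2}\det(1+X^2)^{-p/2-1}$. The law of $\theta$ is often elementary:

- For $M=1$, $\theta=1$.
- For $\beta=2,4$ and any couplings, invariance of $e$ gives $\theta\sim\mathrm{Beta}(\frac\beta2,\frac{p-\beta}2)$.
- For $\beta=1$ and perfect coupling, $U^2$ is a COE matrix. Hence $U^\dagger e$ is uniform on the complex sphere and $\theta\sim\mathrm{Beta}(1,M-1)$.

*The spatial factor* $\omega$ is independent of $\theta$ and comes with a scale $\ell$. For fixed $L$, set $\ell=1$ and $\omega=\max_{l\le L}|\zeta_l|^2$, with independent standard Gaussians $\zeta_l$. If $L\to\infty$ with $N$, at any rate with $L\le n$, set $\ell=\frac2\beta\ln L$ and $\omega=1$.

### A. Tail of the intensity at a fixed frequency

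**Theorem 1.** *Fix $|E|<2$ and $L$, and let $\eta=0$. The $L$ intensities have a joint limit law as $N\to\infty$. For this law, as $y\to\infty$,*

$$\mathrm{Prob}\big(\max_lI_l>y\big)\sim C_L\,y^{-p/2-1},\qquad C_L=\frac{\nu\kappa p}{\pi}\,B\Big(\frac{p+1}2,\frac32\Big)\big\langle(\omega\theta)^{p/2+1}\big\rangle .\tag{4}$$

*The single-point density satisfies $\mathcal P(I)\sim(\frac p2+1)\,C_1I^{-p/2-2}$.*

This proves the conjecture in Remark 6 of [1] for the local intensity (the exponent there contains a sign misprint).

**Remark 1.** For $\beta=2$, expansion of (2) in principal minors gives

$$\kappa=\frac{(2\nu)^M}{2\,M!}\int_{-1}^1\prod_c(g_c+\lambda)\,d\lambda,\qquad C_1=(M+1)\Big(\frac\nu2\Big)^{M+1}\int_{-1}^1\prod_c(g_c+\lambda)\,d\lambda .$$

At $E=0$ this agrees with the large-$I$ limit of the general formula of [1]. For $\beta=1$ at perfect coupling,

$$C_1=\frac{2^{M-1}M!\,\Gamma(\frac{M+1}2)}{\sqrt\pi\,\Gamma(\frac{3M}2+1)} .$$

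For one perfectly coupled channel, (4) gives $C_1=4/(3\pi),\,1,\,4$ for $\beta=1,2,4$. These match the density $\propto I^{\beta/2-1}(1+I)^{-\beta-1}$ of [5], quoted in [1].

### B. Maximal intensity in a frequency band

Let $J_N$ be intervals in a fixed compact subset of $(-2,2)$, and assume that $T=\frac N\pi\int_{J_N}\nu\,dE\to\infty$. Assume also that the normalized level density on $J_N$ converges to a probability measure $\varpi$. This is a point mass for a shrinking band, but bands of fixed width are allowed too. Define

$$I_{\max}=\max_{E\in J_N}\max_{l\le L}I_{\mathbf r_l}(E).$$

**Theorem 2.** *Let $N\to\infty$ with $\varepsilon T^{2/p}\to\alpha\in[0,\infty)$. Then, for $y>0$,*

$$\mathrm{Prob}\big(I_{\max}\le\ell\,T^{2/p}y\big)\to e^{-\Lambda(y)},\qquad\Lambda(y)=\int\varpi(dE)\,\kappa(E)\,\big\langle\varrho_+^p-\varrho_-^p\big\rangle ,\tag{5}$$

*where*

$$\varrho_\pm=\frac{\sqrt{\omega\theta}\pm\sqrt{(\omega\theta-4\alpha y)_+}}{2\sqrt y}.$$

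*For $\alpha=0$ this is the Fréchet law with $\Lambda(y)=y^{-p/2}\int\varpi(dE)\,\kappa\,\langle(\omega\theta)^{p/2}\rangle$.*

**Remark 2.** The largest of $T$ independent samples from $\mathcal P(I)$ is only of order $T^{2/(p+2)}$. Such an estimate misses the true maximum by a power of $T$.

**Remark 3.** For one point, no losses and a shrinking band at perfect coupling,

$$\Lambda_{\beta=1}=\frac{2^M\Gamma(M)\Gamma(1+\frac M2)}{(M+1)\Gamma(\frac{3M}2)}\,y^{-M/2},\qquad\Lambda_{\beta=2}=\frac{2\cdot4^M}{(M+1)\binom{2M}M}\,y^{-M}.$$

**Remark 4.** For $\beta=2$ and $L\to\infty$, with arbitrary couplings,

$$\Lambda(y)=\frac{2\int\kappa\,d\varpi}{\binom{2M}M}\;y^{-M}(1-4\alpha y)_+^{M-1/2}.\tag{6}$$

As $\alpha$ grows, this family passes from the Fréchet law to a reversed Weibull law of index $M-\frac12$.

### C. Maximal intensity limited by absorption

**Theorem 3.** *Let $\varepsilon>0$ stay bounded, and let $T_*=T\varepsilon^{p/2}\to\infty$. For any $1\le L\le n$, any couplings and any $a$,*

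$$\frac{2\beta\varepsilon\,I_{\max}}{\ln(LT_*)}\to1\quad\text{in probability}.\tag{7}$$

Together, Theorems 2 and 3 cover all absorption rates from zero to any fixed multiple of the level spacing.

## III. The method and derivations of the main results

Constants $C$ may depend on $\beta,M,\gamma$ and the compact energy range, but not on $N,L,T$. We write $\|\cdot\|_q$ for the $L^q$ norm over the ensemble.

### A. Separation of the antenna sites

Write $H=\begin{pmatrix}h&V^\dagger\\V&H'\end{pmatrix}$, with $h$ of size $M$. Let $x_k/N$ and $\phi_k$ be the eigenvalues and eigenvectors of $H'$, and put $v_k=\sqrt N\,V^\dagger\phi_k$. We call $x_k$ a *level* and $v_k$ its *mark*.

The marks are independent standard Gaussian vectors in $\mathbb F^M$, and the eigenvector matrix is Haar distributed. The levels, the marks, the eigenvectors and $h$ are mutually independent. We condition throughout on $\|h\|\le N^{-1/4}$, an event whose probability tends to one.

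Put $z=x+i\varepsilon$ with $x=NE$, and write $u=(\xi,\sqrt N\sum_k\phi_kd_k)$. Equation (1) becomes

$$(z-x_k)d_k=v_k^\dagger\xi,\qquad\sum_kv_kd_k=(z/N-h+i\gamma)\xi-\sqrt\gamma\,a .\tag{8}$$

Let $\Sigma(z)=\sum_jv_jv_j^\dagger/(z-x_j)$, and let $\Sigma_k$ omit the term $j=k$. Eliminating $\xi$ gives

$$d_k=\frac{v_k^\dagger D_k^{-1}\sqrt\gamma\,a}{z-x_k-v_k^\dagger D_k^{-1}v_k},\qquad D_k=z/N-h+i\gamma-\Sigma_k(z).\tag{9}$$

For $\beta=4$ the denominator is a self-dual $2\times2$ matrix, hence a scalar.

With $\tau=\sum_k|d_k|^2$, flux conservation gives

$$|\xi|\le C,\qquad\varepsilon\tau\le\tfrac14,\qquad\int|d_k|^2dx\le2\pi .\tag{10}$$

The first two bounds follow from $\eta|u|^2+|W^\dagger u|^2=\mathrm{Im}\,u^\dagger Wa\le|W^\dagger u|$. For the third, the resolvent $G$ in (1) almost surely has no real poles, and $\int GWW^\dagger G^\dagger dE\le\frac i2\int(G-G^\dagger)\,dE=\pi$.

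We use three published facts about the levels.

1. For bulk $E=x/N$, $1\le A\le cN$ and every $q\geq 1$, the local law [11, Theorem 1.1] gives
$$\Big\|\sum_k(x+iA-x_k)^{-1}-(\tfrac E2-i\nu)\Big\|_q\le C_q\Big(\frac1A+\frac AN\Big).$$
In particular, the number of levels in a unit interval has bounded moments.
2. If $x_0/N\to E$, the points $x_k-x_0$ converge in law to the sine process of class $\beta$ and density $\nu/\pi$. So do the rescaled eigenphases of the circular ensemble. This process is stationary, and it is ergodic because its correlations cluster [12,13].
3. In a circular ensemble of any size, an arc containing $y$ points on average has number variance at most $C\ln(2+y)$ [14].

Given the levels, $\Sigma$ is a sum of independent terms. Fact 1 and the Marcinkiewicz–Zygmund inequality therefore give

$$\big\|\Sigma(x+iA)-(\tfrac E2-i\nu)\big\|_q\le C_q(A^{-1/2}+A/N).\tag{11}$$

It follows that the two quantities

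$$\sum_k\frac{A|v_k|^2}{A^2+(x_k-x)^2},\qquad\sup_{|z-x|\le2A/3}\Big\|\sum_{|x_k-x|>A}\frac{v_kv_k^\dagger}{z-x_k}\Big\|\tag{12}$$

have all moments bounded, uniformly in $A$. The first is $-\mathrm{Im\,Tr}\,\Sigma(x+iA)$. The sum in the second differs from $\Sigma(x+iA)$ by at most a constant times the first.

The next two lemmas are proved in the Appendices.

**Lemma 1.** *Let $x_0/N\to E$. Seen from $x_0$, the marked levels and $\Sigma$ converge jointly in law to the independently marked sine process and a translation-covariant function of it. The convergence is locally uniform once nearby poles are subtracted. At a typical level of the limit (the Palm law), $\Sigma_k(x_k)=E/2+\nu X$, where $X$ has the law*

$$\mu(dX)\propto\det(1+X^2)^{-p/2-1}dX .$$

A *cell* is an interval $[x_0,x_0+1]$. A level is *near* if $|x_k-x_0|\le3$, and *far* otherwise. For near $k$, let $\Pi_k\ge1$ be the largest product $\prod_{j\in\mathcal J}|x_j-x_k|^{-1}$ over sets $\mathcal J$ of at most $M$ other near levels.

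**Lemma 2.** $\big\langle\sum_{k\ \mathrm{near}}\Pi_k^{\beta+1/(2M)}\big\rangle\le C$.

We also need two standard properties of Haar matrices (compare [15]). First, for any fixed coefficients $d_k$ and $q\ge1$,

$$\Big\langle\Big|\sqrt n\sum_k\phi_k(\mathbf r)d_k\Big|^{2q}\Big\rangle\le m_q\Big(\sum_k|d_k|^2\Big)^q,\qquad m_q=\Big(\frac2\beta\Big)^q\frac{\Gamma(q+\beta/2)}{\Gamma(\beta/2)} .\tag{13}$$

Indeed, moments on a sphere are bounded by the Gaussian moments $m_q=\langle|\zeta|^{2q}\rangle$. For $\beta=1$ one treats the real and imaginary parts separately and uses Minkowski's inequality. These sums are thus sub-Gaussian.

Second, over $L$ points and $m=o(n)$ prescribed eigenvectors, with $Lm\to\infty$,

$$\max N|\phi_k(\mathbf r)|^2=(1+o(1))\,\tfrac2\beta\ln(Lm)\quad\text{in probability}.\tag{14}$$

To see this, write an $n\times m$ Gaussian matrix in polar form $\sqrt n\,\Phi(1+\Delta)$. Here $\Phi$ is Haar, $\Delta$ is independent of $\Phi$, and $\|\Delta\|\to0$. By (13), the $Lm$ relevant entries of $\sqrt n\,\Phi\Delta$ are uniformly $o(\sqrt{\ln Lm})$. So (14) follows from its Gaussian counterpart.

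### B. A large intensity requires an almost decoupled level

Fix a cell and $0\le\varepsilon\le1$. With maxima taken over the observation points, put

$$f(x)=\ell^{-1/2}\max|u_{\mathbf r}|,\qquad\omega_k=\ell^{-1}\max N|\phi_k(\mathbf r)|^2 .$$

The far levels are controlled by

$$F=\sup_{|z-x_0|\le2}\bigg[\Big\|\sum_{\rm far}\frac{v_jv_j^\dagger}{z-x_j}\Big\|+\Big(\sum_{\rm far}\frac{|v_j|^2}{|z-x_j|^2}\Big)^{1/2}+\sqrt{\frac N\ell}\max_{\mathbf r}\Big\|\sum_{\rm far}\frac{\phi_j(\mathbf r)v_j^\dagger}{z-x_j}\Big\|\bigg].$$

All moments of $\omega_k$ and $F$ are bounded. This follows from (12) and (13), since the maximum of $L$ sub-Gaussian variables is of order $\sqrt\ell$. For the supremum of the last term, use Cauchy's formula on $|z-x_0|=5/2$.

For a near level $k$ define

$$Z_k=1+F+\sum_{\rm near}(1+\sqrt{\omega_j})+\sum_{{\rm near},\,j\ne k}|v_j|,$$

$$\Omega_k=1+\sum_{{\rm near},\,j\ne k}\frac{v_jv_j^\dagger}{(x_j-x_k)^2},\qquad\Xi_k=Z_k^{3p+2}\,\Pi_k^\beta .$$

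None of these depends on $v_k$. Lemma 2 and Hölder's inequality give a $\delta_0>0$ such that

$$\Big\langle\sum_{\rm near}\Xi_k^{1+\delta_0}\Big\rangle\le C.\tag{15}$$

Call $k$ *dominant* at $x$ if it has the largest $|d_k(x)|$ among the near levels. Then

$$\max(f,\sqrt\tau)\le CF+Z_k|d_k| ,\tag{16}$$

where the last term is absent if there are no near levels. For another near level $j$, dominance and (8) imply

$$|x_j-x_k||d_j|\le|z-x_j||d_j|+|z-x_k||d_k|\le C(|v_j|+|v_k|).$$

The second equation in (8) can be written as

$$v_kd_k=b-\sum_{{\rm near},\,j\ne k}\frac{v_j}{x_j-x_k}\,(x_j-x_k)d_j,\qquad|b|\le C(1+F).$$

The rectangular matrix $\mathcal B=\big(1,\{v_j/(x_j-x_k)\}_j\big)$ satisfies $\mathcal B\mathcal B^\dagger=\Omega_k$, so $\|\Omega_k^{-1/2}\mathcal B\|=1$. Applying $\Omega_k^{-1/2}$ to the last equation gives the key inequality: wherever $k$ is dominant,

$$Z_k|d_k(x)|\le\Theta_k:=\frac{CZ_k^2(1+|v_k|)}{|\Omega_k^{-1/2}v_k|}.\tag{17}$$

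The right side does not depend on the frequency.

Now average over $v_k$ alone. If $\Theta_k>t$ and $m-1\le|v_k|<m$, then $v_k$ lies in an ellipsoid of volume at most $C(mZ_k^2/t)^p\det\Omega_k^{\beta/2}$. The Gaussian density makes the sum over $m$ converge.

By the min–max principle, the $i$th largest eigenvalue of $\Omega_k$ is at most $1+Z_k^2/r_i^2$, where $r_i$ is the distance from $x_k$ to its $i$th closest near neighbour. Hence $\det\Omega_k\le(2Z_k^2)^M\Pi_k^2$, and

$$\mathrm{Prob}_{v_k}(\Theta_k>t)\le Ct^{-p}Z_k^{-2}\,\Xi_k .$$

Let $\mathcal X_k(t)$ be the part of the cell where $k$ is dominant and $Z_k|d_k|>t$. By (10), its length is at most $2\pi Z_k^2/t^2$. Therefore

$$\mathrm{Prob}_{v_k}\big(\mathcal X_k(t)\ne\emptyset\big)\le Ct^{-p}\,\Xi_k,\qquad\big\langle|\mathcal X_k(t)|\big\rangle_{v_k}\le Ct^{-p-2}\,\Xi_k .\tag{18}$$

Combining (15), (16) and (18), we obtain

$$\big\langle|\{x\in\text{cell}:\tau>y\}|\big\rangle\le Cy^{-p/2-1}.\tag{19}$$

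Fix a large $K$ and call a near level *regular* if $\Xi_k\le K$. By (15), the bounds (18), summed over irregular levels and averaged, are at most

$$CK^{-\delta_0}t^{-p}\qquad\text{and}\qquad CK^{-\delta_0}t^{-p-2}.\tag{20}$$

For a regular level, $Z_k$ and $\Omega_k$ are bounded, and the other near levels are at distance at least $1/K$. Suppose that $x\in\mathcal X_k(c/s)$ for such a level, with $s$ small. Then (17) and the first equation in (8) force

$$|v_k|\le Rs,\qquad|x-x_k|\le Rs^2,\tag{21}$$

with $R$ depending only on $K$ and $c$.

### C. Shape and abundance of the peaks

Consider a regular level and a point $x=x_k+s^2t$ of the cell satisfying (21). Let $\varepsilon=(\alpha+o(1))s^2$. By (8), the other near amplitudes $d_j$ are bounded, so $f=\sqrt{\omega_k}\,|d_k|+O(1)$. Also, $\Sigma_k$ and its derivative are bounded near $x_k$.

Put $E=x_k/N$, define $X$ by $\Sigma_k(x_k)=E/2+\nu X$, and take $Y,U$ from (3). Then $D_k=D+o(1)$, where

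$$D=\tfrac E2+i\gamma-\nu X=\sqrt\gamma\,(Y+i)\sqrt\gamma .$$

Substitute $v_k=s\sqrt\gamma\,(1+Y^2)^{1/2}w$, with $w\in\mathbb F^M$, into (9). This gives

$$s^2|d_k|^2=\frac{|w^\dagger Ua|^2}{(t-w^\dagger Yw)^2+(|w|^2+\alpha)^2}+o(1).\tag{22}$$

For fixed $K$ and $R$, the error is uniform as $N\to\infty$ and $s\to0$, away from $w=0$. With $\varrho=|w|$ and $\theta=|w^\dagger Ua|^2/\varrho^2$, the peak of $s^2f^2$ has height

$$\omega_k\theta\varrho^2/(\varrho^2+\alpha)^2.\tag{23}$$

The density of $v_k$ at the origin is $(\beta/2\pi)^{p/2}$. The Jacobian from $w$ to $v_k/s$ is

$$\det\gamma^{\beta/2}\det(1+Y^2)^{\beta/2}=|\det D|^\beta/\det\gamma^{\beta/2}.$$

Multiplying $\mu$ by this Jacobian produces the law of $X$ used to define $\theta$. Hence the measure $(\beta/2\pi)^{p/2}d(v_k/s)\,\mu(dX)$ maps to

$$\kappa\,d(\varrho^p)\otimes\mathrm{law}(\theta),\qquad\kappa=\frac{(\beta/2)^{p/2}}{\Gamma(1+p/2)}\,\frac{\langle|\det D|^\beta\rangle_\mu}{\det\gamma^{\beta/2}} .\tag{24}$$

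It remains to identify this constant with (2). The Cayley transform $S_0=(1-iX)(1+iX)^{-1}$ maps $\mu$ to the circular ensemble weighted by $|\det(1+S_0)|^\beta$. Dyson's normalization integral [13], for $M+1$ and $M$ points, gives

$$\langle|\det(1+S_0)|^\beta\rangle=\frac{\Gamma(1+\frac{p+\beta}2)}{\Gamma(1+\frac p2)\,\Gamma(1+\frac\beta2)} .$$

Moreover,

$$D(1+S_0)=\big[\tfrac E2+i(\gamma+\nu)\big]+\big[\tfrac E2+i(\gamma-\nu)\big]S_0,\qquad\big|\tfrac E2+i(\gamma_c\pm\nu)\big|^2=2\gamma_c\nu(g_c\pm1).$$

Diagonal phases can be absorbed into $S_0$ by invariance. Substitution in (24) yields (2).

### D. Fixed frequency: proof of Theorem 1

We have $u_{\mathbf r}=\sum_k\sqrt N\phi_k(\mathbf r)\,v_k^\dagger\xi/(x-x_k)$, with $\xi=(E-h+i\gamma-\Sigma(x))^{-1}\sqrt\gamma\,a$. By (12) and (13), levels beyond distance $A$ contribute a mean square $O(1/A)$. Finitely many entries $\sqrt N\phi_k(\mathbf r)$ converge to independent Gaussians. Lemma 1 therefore gives a joint limit

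$$u_{\mathbf r}=\sum_k\zeta_k(\mathbf r)d_k,\tag{25}$$

with the $\zeta_k(\mathbf r)$ independent of the $d_k$.

This limit is the same at every point of the cell with $x_0=NE$. The probability in (4), at $y=s^{-2}$, is thus the large-$N$ limit of the mean length of $\{x\in\text{cell}:f>1/s\}$.

We use (16). The event $CF>1/(2s)$ has probability $o(s^{p+2})$. By (20), irregular dominant levels contribute at most $CK^{-\delta_0}s^{p+2}$. What remains lies in the regions (21), where (22) applies. Levels within $Rs^2$ of an end of the cell are negligible.

Conversely, fix any $R$. The regions (21) of regular levels are disjoint, and omitting those of irregular levels costs $O_R(s^{p+2}/K)$, because $\Xi_k$ is independent of $v_k$.

Integrate over $v_k$ and apply Lemma 1. Let $N\to\infty$, then $s\to0$, and finally remove the cutoffs. By (24), the upper and lower bounds, divided by $s^{p+2}$, both tend to

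$$\frac\nu\pi\,\kappa\,\Big\langle\int_0^\infty2\sqrt{(\omega\theta\varrho^2-\varrho^4)_+}\;d(\varrho^p)\Big\rangle=C_L .$$

We turn to the density. For $\beta=2,4$, (25) gives $I=\tau|\zeta|^2$ in law. For $\beta=1$ it gives $I=\sigma_1\zeta_1^2+\sigma_2\zeta_2^2$, with $\sigma_i\ge0$ independent of the $\zeta_i$. In polar coordinates the latter is an exponential variable times an independent factor.

Thus $\mathcal P(I)$ is monotone for $\beta=1,2$, and $\mathcal P(I)/I$ is monotone for $\beta=4$. Comparing (4) at $y$ and $(1\pm\delta)y$, and letting $\delta\to0$, gives the stated asymptotics of $\mathcal P$. ∎

### E. A frequency band: proof of Theorem 2

Set $s=T^{-1/p}$. For fixed $R$, call a level in the band *dark* if $|v_k|\le Rs$.

*Step 1: the backgrounds obey a law of large numbers.* Let $X_k$ be the matrix $X$ of Section III C at level $k$. We claim that, weakly in probability,

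$$T^{-1}\sum_{x_k\in NJ_N}\delta_{(x_k/N,\,X_k)}\to\varpi\otimes\mu .\tag{26}$$

Cut $NJ_N$ into blocks of length $A$, and sum a bounded continuous function of $X_k$ over one block. By Lemma 1, along any sequence of blocks with converging energy, this sum converges in law to the corresponding sum for the sine process. The moment bounds on level counts give uniform integrability.

By the ergodic theorem, the limiting sum deviates from its mean by $o(A)$ in $L^1$. This is uniform in $E$, since changing $E$ only rescales the process. Adding the blocks and letting $A\to\infty$ proves (26).

*Step 2: dark levels become Poissonian.* Let $q_N=\mathrm{Prob}(|v|\le Rs)=O(1/T)$. Start with independent Gaussian marks $v_k'$. Independently of them, select each level of the band with probability $q_N$.

Give each selected level a fresh mark conditioned on $|v|\le Rs$. Give each unselected level in the band with $|v'_k|\le Rs$ a fresh mark conditioned on $|v|>Rs$. The resulting marks have the correct joint law, and the selected levels are exactly the dark ones.

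Only $O(1)$ marks were altered. The mean number of altered pairs within any fixed distance is $O(Tq_N^2)\to0$. So at every dark level, the backgrounds computed from the old and new marks differ by $o(1)$ in probability.

The selection is an independent thinning of the old configuration, which satisfies (26). The $\omega_k$ of finitely many levels converge to independent copies of $\omega$, by (14) when $L\to\infty$. Hence the points $(x_k/N,X_k,v_k/s,\omega_k)$ of dark levels converge to a Poisson process. By (24), its intensity in the variables $(E,\varrho,\theta,\omega)$ increases, as $R\to\infty$, to

$$\varpi(dE)\,\kappa(E)\,d(\varrho^p)\otimes\mathrm{law}_E(\theta)\otimes\mathrm{law}(\omega).\tag{27}$$

*Step 3: dark levels determine the maximum.* Cover the band by $O(T)$ cells. With probability tending to one, $F\le s^{-1/2}$ in all of them, and no level with $|v_k|\le Rs$ lies within unit distance of an end of the band.

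By (20), the probability that $\mathcal X_k(\sqrt y/(2s))$ is nonempty for some irregular level in some cell is at most $Cy^{-p/2}K^{-\delta_0}$. Outside these events, (16) and (21) show that $s^2f^2>y$ requires a dark level whose height (23) exceeds $y-o(1)$, for a suitable $R=R(K,y)$.

Conversely, for fixed $R$, the mean number of dark levels that are irregular in their own cell is $O(R^p/K)$. Every regular dark level attains its height (23), up to $o(1)$.

After removal of the cutoffs, the probability in (5) tends to the probability that the Poisson process (27) has no point of height above $y$. The height (23) exceeds $y$ exactly when $\varrho_-<\varrho<\varrho_+$. The resulting $\Lambda$ is continuous in $y$, so the $o(1)$ errors do not matter. This proves (5). ∎

To obtain (6), rotate $Ua$ onto the first axis. The set $\{w\in\mathbb C^M:|w_1|>\sqrt y\,(|w|^2+\alpha)\}$ is a solid torus. Its central circle has radius $1/(2\sqrt y)$, and its cross-section is a $(2M-1)$-ball of squared radius $1/(4y)-\alpha$. Its volume is therefore proportional to $y^{-M}(1-4\alpha y)_+^{M-1/2}$. The constant is fixed at $\alpha=0$ by $\langle\theta^M\rangle=2/\binom{2M}M$.

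### F. Saturation by absorption: proof of Theorem 3

Fix a small $\delta>0$ and put $q=\ln(LT_*)$.

*Upper bound.* In the strip $|\mathrm{Im}\,z-\varepsilon|\le\delta\varepsilon$, (10) gives $\tau\le\tau_0:=1/[4(1-\delta)\varepsilon]$. Integrating (19) up to $\tau_0$ shows that, on each horizontal line of the strip,

$$\Big\langle\int_{\rm cell}\tau^q\,dx\Big\rangle\le C\varepsilon^{p/2+1}\tau_0^q\qquad(q\ge p+2).$$

For $\varepsilon\ge1/2$ this bound is immediate from $\tau\le\tau_0$.

The function $|u_{\mathbf r}(z)|^{2q}$ is subharmonic. Its maximum on the band is thus at most $(\pi\delta^2\varepsilon^2)^{-1}$ times its integral over the part of the strip above a slightly enlarged band. Summing over the observation points and using (13),

$$\langle I_{\max}^q\rangle\le C_\delta\,LT_*\,m_q\,(\tau_0N/n)^q .$$

We have $(LT_*)^{1/q}=e$ and $m_q^{1/q}\sim2q/(\beta e)$. Markov's inequality then gives $I_{\max}\le(1+\delta)\frac2\beta q\tau_0$ with probability tending to one.

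*Lower bound.* Call a level *critical* in a block if it lies in the block and $|d_k|^2>(1-\delta)/(4\varepsilon)$ somewhere inside it. We show that, with probability tending to one, there are at least $m=\lceil T_*^{1-\delta}\rceil$ critical levels.

First note that $\theta=1$ is attainable. For $\beta=2,4$ it suffices to choose $e$. For $\beta=1$, take $Y$ diagonal. The phases of the $U_{cc}$ then range independently over an open interval of length $\pi$, so $Ua$ can be made real up to a common phase. By passing to subsequences, it is enough to treat two cases.

Suppose that $\varepsilon\to0$. Use blocks containing $A\varepsilon^{-p/2}$ levels on average. Section III E applies to each of them with $\alpha=A^{2/p}$. Points with $\theta$ and $\varrho^2/\alpha$ close to one are critical, and their mass under (27) is at least $c_\delta A$. So a block has no critical level with probability at most $e^{-c_\delta A}+o(1)$.

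Suppose instead that $\varepsilon$ has a positive limit, and consider the limiting process of Lemma 1. Choose $Y$ and $e$ with $\theta=1$, and let $X$ correspond to $Y$. Consider the values

$$v_k=\sqrt{\varepsilon\gamma}\,(1+Y^2)^{1/2}e,\qquad\Sigma_k(z_*)=\tfrac E2+\nu X,\qquad z_*=x_k+\varepsilon\,e^\dagger Ye+i\varepsilon .$$

For these, (9) gives $|d_k(z_*)|^2=1/(4\varepsilon)$.

Every neighbourhood of these values has positive probability. Indeed, take $1\ll A_1\ll A_2$. By (12), the contribution to $\Sigma_k(z_*)$ from levels beyond distance $A_2$ is tight, and is Hermitian over $\mathbb F$ up to $O(1/A_2)$. The remaining marks are independent of it and have full support. Let those other than $v_k$ be close to zero, except at $M$ levels on each side, at distances between $A_1$ and $A_2$. These $2M$ terms can supply any required Hermitian matrix, as a difference of two positive ones, with relative error $O(1/A_1)$.

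Critical levels thus occur with positive probability. By ergodicity and Lemma 1, a block of length $A$ has none with a probability that vanishes as $N\to\infty$ and then $A\to\infty$.

In both cases the number of blocks is of order $T_*/A$, and the mean fraction without a critical level is arbitrarily small for large $A$. Markov's inequality now gives the $m$ critical levels.

These levels and their frequencies can be chosen independently of the eigenvectors, and $m=o(n)$. By (14), the largest of the $Lm$ terms $N|\phi_k(\mathbf r)d_k|^2$ is at least $(1-\delta)^2(1-o(1))\,q/(2\beta\varepsilon)$.

At each chosen frequency, (10) leaves only $\sum_{j\ne k}|d_j|^2\le\delta/(4\varepsilon)$ for the other levels. By (13) and a union bound, their contributions to all $Lm$ amplitudes are at most $C\sqrt{\delta q/\varepsilon}$, with probability tending to one. Letting $\delta\to0$ in both bounds proves (7). ∎

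## IV. Conclusion

In all three Dyson classes, the far tail of the intensity and its maximum over a band at weak absorption come from single, almost decoupled levels. The rest of the spectrum enters only through $\kappa$ and the matching factor $\theta$. Once $T\varepsilon^{\beta M/2}$ is large, many levels absorb almost the whole incident flux, and the maximum no longer depends on the couplings to leading order.

Our results concern a fixed number of channels, and for $\beta=1,4$ they give the tail rather than a closed form for the whole density. The fluctuations around (7), and the regime $\varepsilon\to\infty$, are not treated here.

## Appendix A: The background seen by a typical level

We prove Lemma 1. The regularization of $\Sigma$ is in the spirit of Aizenman and Warzel [16], and the comparison with a Cauchy-type ensemble follows an idea of Brouwer [17].

Shift $x_0$ to the origin and consider

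$$\Sigma(z)-\Sigma(z+iA)=\sum_k\frac{iA\,v_kv_k^\dagger}{(z-x_k)(z+iA-x_k)} .$$

For bounded $z$, the terms with $|x_k|>A'\gg A$ contribute $O(A/A')$, by (12). By Fact 2, the series converges in law to the same series $\mathcal S_A(z)$ over the marked sine process, jointly for finitely many $A$.

By (11) and Cauchy's formula, $\Sigma(z+iA)\to E/2-i\nu$ locally uniformly in probability, as $N\to\infty$ and then $A\to\infty$. So $\mathcal S_A$ is Cauchy in probability, and $\Sigma$ converges in law to $E/2-i\nu+\lim_A\mathcal S_A$. This function is translation covariant by construction.

To identify its Palm law, take a circular ensemble with $m$ phases $\vartheta_j\in(-\pi,\pi]$. Put $x_j=m\vartheta_j/(2\nu)$ and

$$\Sigma^\circ(z)=\frac\nu m\sum_jv_jv_j^\dagger\cot\frac{\nu(z-x_j)}m .$$

By rotation invariance, $\langle\Sigma^\circ(x+iA)\rangle=-i\nu$. As $m\to\infty$, the marks contribute a variance $O(1/A)$. Integration by parts and Fact 3 show that the phases contribute $O(A^{-2}\ln(2+A))$.

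The preceding argument therefore applies, and $E/2+\Sigma^\circ$ has the same limit as $\Sigma$. The Palm laws converge too, since they are normalized means of sums over the levels in a unit interval, and these counts are bounded in $L^2$.

Condition one phase to be zero. The background is then $\nu X$, with

$$X=m^{-1}\sum_{j<m}t_jv_jv_j^\dagger,\qquad t_j=-\cot(\vartheta_j/2).$$

The $t_j$ are distributed as the eigenvalues of an invariant matrix $\tilde X$ of size $m-1$, with density proportional to $\det(1+\tilde X^2)^{-\beta(m-1)/2-1}$. Since $m^{-1}\sum_jv_jv_j^\dagger\to1$, polar decomposition of the matrix of marks shows that $X$ is asymptotically the $M\times M$ corner of $\tilde X$.

By Hua's integration [18,19], removing a row and a column lowers the power of the inverse determinant by $\beta/2$. Explicitly, let the remaining block be $X'$, the removed column $b$, and the power $\sigma$. Integration over the diagonal entry gives a constant times

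$$\det(1+X'^2)^{-\sigma}\big(1+b^\dagger(1+X'^2)^{-1}b\big)^{1-2\sigma}.$$

Integration over $b$ then supplies the factor $\det(1+X'^2)^{\beta/2}$. After $m-1-M$ steps the power is $p/2+1$, which is the law $\mu$. ∎

## Appendix B: A level repulsion estimate

We prove Lemma 2. Label the levels exchangeably and condition on all but $x_n$. Its conditional density is proportional to $e^{-\beta t^2/4N}\prod_{j<n}|t-x_j|^\beta$. Put

$$\mathcal N=1+\Big|\sum_{j<n}(x_0+i-x_j)^{-1}\Big|,\qquad P(t)=\prod_{j<n,\ |x_j-x_0|\le4}(t-x_j).$$

The imaginary part of the sum shows that $\sum_{j<n}[1+(x_j-x_0)^2]^{-1}\le\mathcal N$. Hence $\deg P\le C\mathcal N$, and the factor multiplying $|P|^\beta$ in the density has logarithmic derivative $O(\mathcal N)$ on $[x_0-3,x_0+3]$. Cut this interval into $\lceil\mathcal N\rceil$ equal pieces. On each piece $\mathcal U$, that factor is constant up to a bounded ratio.

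Let $\mathcal J$ be a set of at most $M$ near levels, and put $Q=P/\prod_{\mathcal J}(t-x_j)$. By Markov's inequality for the derivative of a polynomial, $|Q|\ge\frac12\sup_{\mathcal U}|Q|$ on a subinterval of length $\lambda\ge c\mathcal N^{-3}$. On that subinterval, $\int\prod_{\mathcal J}|t-x_j|^\beta dt\ge c\lambda^{p+1}$. Therefore

$$\sup_{\mathcal U}|Q|^\beta\le C\mathcal N^C\int_{\mathcal U}|P|^\beta dt .$$

By Hölder's inequality, $\prod_{\mathcal J}|t-x_j|^{-1/(2M)}$ has a bounded integral over $\mathcal U$. It follows that

$$\int_{\mathcal U}|P|^\beta\prod_{\mathcal J}|t-x_j|^{-\beta-1/(2M)}dt\le C\mathcal N^C\int_{\mathcal U}|P|^\beta dt .$$

Summing over the pieces and over the $O(\mathcal N^M)$ sets $\mathcal J$ gives

$$\big\langle\mathbf 1_{n\ \rm near}\,\Pi_n^{\beta+1/(2M)}\big\rangle\le C\big\langle\mathbf 1_{n\ \rm near}\,\mathcal N^C\big\rangle .$$

Restoring the term $j=n$ changes $\mathcal N$ by at most one. Multiplying by $n$, and using exchangeability and Fact 1, proves the lemma. ∎
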